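\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{lmovconj}{Conjecture (LMOV)}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}

\title{Proof of the Labastida-Mari\~{n}o-Ooguri-Vafa Conjecture\\ by Counting Flags}
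\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Labastida, Mari\~no, Ooguri and Vafa predicted that the colored HOMFLY
invariants of a link can be repackaged as a family of integers. We give a
short proof, for all links and all framings, which includes the vanishing of
these integers at large genus. For a positive braid we show that the
repackaged invariants count configurations of flags over a finite field. The
pole structure and the integrality both follow from this count. A linear
recurrence then extends the result to every braid.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Large $N$ duality relates Chern-Simons theory on $S^3$ to topological strings
on the resolved conifold \cite{W,GV}. Ooguri and Vafa \cite{OV} extended the
duality to knots and concluded that quantum invariants should be governed by
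integer counts of BPS states. Labastida, Mari\~no and Vafa \cite{LMV,LM} turned
this into a precise statement about links, the LMOV conjecture. A version with
framings goes back to \cite{MV}.

Liu and Peng \cite{LP} established the conjecture in framing zero. They use
the cut-and-join equation for the pole at $q=1$, a study of fractional framings
for the other poles, and a $p$-adic argument for integrality. Recently Liu,
Peng and Zhu \cite{LPZ} proved it for all framings by skein theory. They bound
the denominators of connected invariants and then cancel the remaining poles
by congruences at each root of unity. These congruences rest on two crossing
identities in the Hecke algebra on $2n$ strands, valid modulo the second and
fourth powers of a quantum integer, whose lengthy proofs occupy an appendix.
A separate arithmetic argument gives integrality.

The proof below gives the same theorem as \cite{LPZ} without estimating any
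pole order or proving any congruence at a root of unity. We evaluate at prime
powers $q$ instead, and find that the invariants count something. From knot
theory we need only the expression of colored HOMFLY invariants by Hecke
characters. The other inputs are textbook facts about symmetric functions,
Hecke algebras and $GL_n(\F_q)$. Those on the last two are listed in Sections
\ref{sub:hecke} and \ref{sub:cusp}. No result of \cite{LP} or \cite{LPZ} is
used.

\subsection{Labastida-Mari\~{n}o-Ooguri-Vafa conjecture}\label{sub:conj}

Write $\cP$ for the set of partitions, and put
\[
 [n]=q^{-n/2}-q^{n/2},\qquad z=[1].
\]
An oriented link $\cL$ with $L$ components has a colored HOMFLY invariant
$W_{\vec A}(q,t)$ for each $\vec A=(A^1,\dots,A^L)\in\cP^L$. Take $L$ families
of variables $x^\alpha=(x^\alpha_1,x^\alpha_2,\dots)$ and set
\[
 Z=\sum_{\vec A}W_{\vec A}(q,t)\,s_{\vec A}(x),\qquad
 s_{\vec A}(x)=\prod_{\alpha=1}^L s_{A^\alpha}(x^\alpha).
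\]
Functions $f_{\vec A}$ and $P_{\vec B}$ are determined by
\begin{align}
 \log Z&=\sum_{d\ge1}\frac1d\sum_{\vec A\ne0}f_{\vec A}(q^d,t^d)\,
   s_{\vec A}(x^d),\label{eq:f}\\
 f_{\vec A}&=\sum_{|B^\alpha|=|A^\alpha|}P_{\vec B}
   \prod_{\alpha=1}^L M_{A^\alpha B^\alpha},\qquad
 M_{AB}=\sum_{\nu}\frac{\chi_A(C_\nu)\chi_B(C_\nu)}{\mathfrak z_\nu}
   \prod_j[\nu_j].\label{eq:P}
\end{align}
Here $x^d$ means that each variable is raised to the power $d$, $\chi_A$ is an
irreducible character of the symmetric group, and $\mathfrak z_\nu$ is the
order of the centralizer of an element of the class $C_\nu$.

\begin{lmovconj}
For every $\vec B\neq 0$ there is an expansion
\[
 P_{\vec B}(q,t)=\sum_{g\ge0}\ \sum_{Q\in\Z/2}N_{\vec B;\,g,Q}\,z^{2g-2}t^Q,
\]
and its coefficients $N_{\vec B;\,g,Q}$ are integers.
\end{lmovconj}

\subsection{Main ideas of the proof}

There are three steps.
\begin{itemize}
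\item We remove the variable $t$. To a braid $\beta$ we attach a series
$\Omega_\beta$ with one more family of variables, belonging to the braid axis.
The conjecture is a specialization of the claim that $z^2$ times the plethystic
logarithm of $\Omega_\beta$ has coefficients in $\Z[z^2]$. Lin and Zheng
\cite{LZ} had suggested that separating $t$ from the braid might be useful.

\item For positive $\beta$ we count chains of flags over $\F_q$ whose
monodromies have prescribed eigenvalues. Each cuspidal representation of
$GL_d(\F_q)$ contributes a copy of $\Omega_\beta$, with $q$ replaced by $q^d$.
When the eigenvalues are generic, the sum over cuspidal representations
produces the M\"obius function and a factor $q-1$. A second factor $q-1$ comes
from the scalar matrices, which act trivially. These two factors are the $z^2$
of the conjecture. The count shows that a certain rational function takes
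values in $\Z[1/q]$ at infinitely many $q$, so it is a Laurent polynomial.

\item Every braid becomes positive after enough full twists. The invariants
satisfy a linear recurrence in the number of twists, which we run backwards.
\end{itemize}

The method of the second step is due to Hausel and Rodriguez-Villegas
\cite{HV} and to Hausel, Letellier and Rodriguez-Villegas \cite{HLV}, who
obtained plethystic logarithms from point counts of generic character
varieties. Closest to our count is that of Hausel, Mereb and Wong \cite{HMW}.
In our terms it concerns powers of the full twist with all strands of rank
one. Diaconescu, Donagi and Pantev \cite{DDP} conjectured a colored extension
for the corresponding torus links. Chains of flags along a positive braid
appear in \cite{BM}, and as Stokes data in \cite{Bo}. They were related to the
HOMFLY polynomial by Shende, Treumann and Zaslow \cite{STZ}, and one-row colors
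were related to counts over finite fields in \cite{LR}. The braiding of
Section \ref{sec:GL} and its Hecke relation are due to Joyal and Street
\cite{JS}. The third step resembles the variation of the framing in \cite{LP}.
What we add is the count for arbitrary positive braids and arbitrary colors,
and the deduction of the conjecture from it.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:lmov} states the
two theorems. Section \ref{sec:GL} prepares the representation theory. The
theorems are proved in Sections \ref{sec:braid} and \ref{sec:link}, and Section
\ref{sec:end} raises two questions.

\section{Preliminary}\label{sec:prelim}

\subsection{Symmetric functions and plethystic logarithm}

We follow \cite{Mac}. A partition $A$ has size $|A|$ and transpose $A^t$, and
$\kappa_A$ is twice the sum of the contents of its boxes. A \emph{coefficient}
of a series always means the coefficient of a monomial in the variables $x$.
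Let
\[
 \cA=\Z\big[q^{\pm1/2},\,[1]^{-1},\,[2]^{-1},\dots\big].
\]
Each $[n]$ is a unit in $\Z((q^{1/2}))$. Clearing denominators therefore gives
\begin{equation}\label{eq:A}
 \cA=(\Q\otimes\cA)\cap\Z((q^{1/2})).
\end{equation}

A star denotes the substitution $p_n\mapsto p_n/[n]$ in the power sums of each
family of variables. It amounts to replacing the variables $x_i$ by
$x_iq^{j-1/2}$, $j\ge1$. So $s_A^*(x;q)$ has coefficients in $\cA$, by
\eqref{eq:A}. Its value $s_A^*(1;q)$ at the single variable $1$ is a power of
$q^{1/2}$ divided by $\prod(1-q^h)$, where $h$ runs over the hook lengths of
$A$.

Let $\Psi_d$ raise $q^{1/2}$, $t^{1/2}$ and all variables to the power $d$,
and let $\mu$ be the M\"obius function. For a series $Y$ with constant term $1$
put
\[
 \Log Y=\sum_{d\ge1}\frac{\mu(d)}d\,\Psi_d\log Y .
\]
Equation \eqref{eq:f} says that $\Log Z=\sum f_{\vec A}s_{\vec A}$. The
substitution $p_n\mapsto[n]p_n$ sends $s_B$ to $\sum_AM_{AB}s_A$, and the star
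commutes with $\Psi_d$. Hence \eqref{eq:P} is equivalent to
\begin{equation}\label{eq:PLog}
 \sum_{\vec B\ne0}P_{\vec B}\,s_{\vec B}(x)=\Log Z^*.
\end{equation}

\begin{lemma}\label{lem:Log}
If $Y$ has constant term $1$ and coefficients in $\cA$, then $\Log Y$ has
coefficients in $\cA$.
\end{lemma}

\begin{proof}
The coefficients of $\Log Y$ clearly lie in $\Q\otimes\cA$. By induction on
the degree in $x$ we can write $Y=\prod_{\bn\ne0}\prod_j
(1-q^{j/2}x^{\bn})^{-c_{j,\bn}}$ with integers $c_{j,\bn}$, where $j$ is
bounded below for each $\bn$. Then $\Log Y=\sum c_{j,\bn}q^{j/2}x^{\bn}$, and
\eqref{eq:A} applies.
\end{proof}

\subsection{Hecke algebra}\label{sub:hecke}

Let $\cH_n(q)$ be the quotient of the group algebra over $\cA$ of the braid
group $\mathcal B_n$ by the relations $(g_i-q^{1/2})(g_i+q^{-1/2})=0$, where
$g_i$ is the image of the generator $\sigma_i$. It has a basis $g_u$ indexed
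by permutations. We use four standard facts \cite{GP,Mat}. They remain valid
when $q^{1/2}$ is specialized to a real number greater than $1$.

\begin{itemize}
\item[(H1)] $\cH_n(q)$ is a product of matrix algebras over $\cA$, one block for
each partition $A$ of $n$. Write $\zeta^A$ for the irreducible character, and
choose an idempotent $e_A$ of rank one in the block. Then
$s_As_B=\sum_C\zeta^C(e_A\otimes e_B)\,s_C$.

\item[(H2)] The full twist acts on the block $A$ by $q^{\kappa_A/2}$.

\item[(H3)] The ring automorphism $q^{1/2}\mapsto-q^{1/2}$, $g_i\mapsto-g_i$
preserves each block. The ring automorphism $q^{1/2}\mapsto-q^{-1/2}$,
$g_i\mapsto g_i$ exchanges the blocks $A$ and $A^t$. (Both fix the
Jucys-Murphy elements, whose eigenvalues are $q^{\text{content}}$.)

\item[(H4)] (Generic degrees.) The sum $[1]^n\sum_{|A|=n}s_A^*(1;q)\zeta^A(g_u)$
equals $1$ for $u=1$ and $0$ for $u\neq1$.
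\end{itemize}

\section{Labastida-Mari\~{n}o-Ooguri-Vafa conjecture}\label{sec:lmov}

\subsection{Quantum group invariants of closed braids}

Let $\cL$ be the closure of $\beta\in\mathcal B_m$. Let $\alpha(i)$ be the
component through the $i$-th initial point of $\beta$. The component $\alpha$
has $m_\alpha$ strands, and its self-crossings have writhe $w_\alpha$.

For $\vec d=(d_1,\dots,d_L)$, replace each strand of the component $\alpha$ by
$d_\alpha$ parallel strands. This gives the cable $\beta_{\vec d}$, a braid on
\begin{equation}\label{eq:d0}
 d_0=\sum_{\alpha=1}^Lm_\alpha d_\alpha
\end{equation}
strands. Let $w(\vec d)$ be its writhe. Two different components cross an even
number of times, and $w_\alpha\equiv m_\alpha-1\pmod2$ because an
$m_\alpha$-cycle has that parity. Therefore
\begin{equation}\label{eq:parity}
 w(\vec d)\equiv\sum_{\alpha=1}^Lw_\alpha d_\alpha
 \equiv d_0+d_1+\dots+d_L\pmod 2 .
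\end{equation}

For $\bA=(A^0,A^1,\dots,A^L)\in\cP^{L+1}$ put $d_\alpha=|A^\alpha|$ and
$\|\bA\|=d_0+\dots+d_L$. If \eqref{eq:d0} holds, define
\[
 c_{\bA}(\beta;q)=\zeta^{A^0}\big(\beta_{\vec d}\;e_{\vec A}\big)\in\cA,\qquad
 e_{\vec A}=e_{A^{\alpha(1)}}\otimes\dots\otimes e_{A^{\alpha(m)}}.
\]
Otherwise put $c_{\bA}=0$. Elements of the Hecke algebra slide along a cable,
so $c_{\bA}$ does not depend on the choice of the idempotents.

The colored HOMFLY invariants are given by the formula \cite[Theorem 4.3]{LZ}
\begin{equation}\label{eq:W}
 W_{\vec A}(q,t)\prod_{\alpha=1}^L
 \big(q^{\kappa_{A^\alpha}/2}\,t^{d_\alpha/2}\big)^{w_\alpha}
 =\sum_{A^0}c_{\bA}(\beta;q)\,\dim_qV_{A^0},
\end{equation}
which the reader may take as their definition. The quantum dimension
$\dim_qV_A$ is the value of $s_A$ at $p_n=(t^{-n/2}-t^{n/2})/[n]$. In
\cite{LZ,LP} the generator $\sigma_i$ acts as our $g_i^{-1}$. That convention
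replaces $\cL$ by its mirror image, which does not affect a statement about all
links.

\subsection{Main results}

For $\tau\in\Z^L$, let $Z^\tau$ and $P^\tau_{\vec B}$ be defined as in Section
\ref{sub:conj}, with $W_{\vec A}$ replaced by
\[
 W_{\vec A}\prod_{\alpha=1}^L
 \big((-1)^{|A^\alpha|}q^{\kappa_{A^\alpha}/2}\big)^{\tau_\alpha}.
\]

\begin{Theorem}\label{thm:link}
For every oriented link, every $\tau\in\Z^L$ and every $\vec B\ne0$,
\[
 z^2P^\tau_{\vec B}(q,t)\in\Z[z^2,t^{\pm1/2}].
\]
\end{Theorem}

The case $\tau=0$ is the LMOV conjecture, together with the finiteness of the
expansion. It contains both main theorems of \cite{LP}. The numbers
$N_{\vec B;\,g,Q}$ are link invariants because $P_{\vec B}$ is one. The general
case is the framed theorem of \cite{LPZ}.

We deduce Theorem \ref{thm:link} from a statement about braids. Take one more
family of variables $x^0$, and define
\[
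 \Omega_\beta(x;q)=\sum_{\bA\in\cP^{L+1}}(-1)^{\|\bA\|}\,c_{\bA}(\beta;q)
 \prod_{\alpha=0}^Ls^*_{A^\alpha}(x^\alpha;q).
\]

\begin{Theorem}\label{thm:braid}
For every braid $\beta$, the coefficients of $z^2\Log\Omega_\beta$ lie in
$\Z[z^2]$.
\end{Theorem}

\section{Hecke algebra and finite general linear groups}\label{sec:GL}

In this section $\F$ is a finite field, $q$ is its order, $q^{1/2}$ is the
positive square root, and $G_n=GL_n(\F)$. The material is classical. We include
the short proofs because the signs and normalizations matter.

\subsection{Braiding}

Let $\pi$ be a complex representation of $G_n$, and write $|\pi|=n$. It assigns
a vector space $\pi(V)$ to each $n$-dimensional $\F$-space $V$, functorially
for isomorphisms. Parabolic induction is the associative product
\[
 (\pi\times\pi')(V)=\bigoplus_{U\subset V,\ \dim U=|\pi|}\pi(U)\otimes\pi'(V/U).
\]
On characters it is the following product of class functions:
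\begin{equation}\label{eq:product}
 (\phi\times\phi')(h)=\sum_{U=hU}\phi(h|_U)\,\phi'(h|_{V/U}).
\end{equation}
The number $D(\pi)=q^{n^2/2}\dim\pi/|G_n|$ satisfies
$D(\pi\times\pi')=D(\pi)D(\pi')$, because $\F^{n+n'}$ has
$|G_{n+n'}|/(q^{nn'}|G_n||G_{n'}|)$ subspaces of dimension $n$.

A complement $U'$ of $U$ in $V$ gives isomorphisms $U\cong V/U'$ and
$V/U\cong U'$. Exchanging the factors, we get a map
\[
 \pi(U)\otimes\pi'(V/U)\longrightarrow\pi'(U')\otimes\pi(V/U').
\]
Sum these maps over all $U'$ and multiply by $q^{-|\pi||\pi'|/2}$. The result is
the Joyal-Street braiding $b_{\pi,\pi'}:\pi\times\pi'\to\pi'\times\pi$
\cite{JS}. It is natural in $\pi$ and $\pi'$, and
\[
 b_{\pi\times\pi',\pi''}=(b_{\pi,\pi''}\times1)(1\times b_{\pi',\pi''}),\qquad
 b_{\pi,\pi'\times\pi''}=(1\times b_{\pi,\pi''})(b_{\pi,\pi'}\times1),
\]
since a complement can be chosen in one step or in two. So a positive braid
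whose strands are labeled by representations defines a map between their
products. A strand labeled by a product acts as parallel strands labeled by the
factors.

\subsection{Cuspidal representations}\label{sub:cusp}

We need two facts about the cuspidal irreducible representations, which we call
\emph{cuspidals}; see \cite{Gr}, \cite[Chapter IV]{Mac} and \cite{Ze}.

\begin{itemize}
\item[(G1)] The cuspidals $\rho$ of $G_d$ correspond to the orbits of size $d$
of $\theta\mapsto\theta^q$ on the characters $\theta$ of $\F_{q^d}^\times$. The
central character $\omega_\rho$ is the restriction of $\theta$ to $\F^\times$,
and $\dim\rho=\prod_{i=1}^{d-1}(q^i-1)$.

\item[(G2)] Every irreducible representation occurs in a product of cuspidals.
For cuspidals $\rho_i$ and $\rho_j'$, the dimension of
$\Hom(\rho_1\times\dots\times\rho_k,\ \rho'_1\times\dots\times\rho'_l)$ is the
number of bijections $u$ with $\rho'_{u(i)}=\rho_i$ for all $i$.
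\end{itemize}
By (G1), a cuspidal of $G_d$ has $D(\rho)=q^{d/2}/(q^d-1)=-1/[d]$.

\begin{lemma}[\cite{JS}]\label{lem:quadratic}
If $\rho\neq\rho'$ are cuspidals, then $b_{\rho',\rho}b_{\rho,\rho'}=1$. If
$|\rho|=d$, then $g=\omega_\rho(-1)b_{\rho,\rho}$ satisfies
$(g-q^{d/2})(g+q^{-d/2})=0$.
\end{lemma}

\begin{proof}
A subspace $U$ of dimension $|\rho|$ has $q^{|\rho||\rho'|}$ complements. Hence
the diagonal blocks of $b_{\rho',\rho}b_{\rho,\rho'}$ are identity maps. If
$\rho\ne\rho'$, this operator is a scalar by (G2), so it is $1$.

The diagonal blocks of $b=b_{\rho,\rho}$ vanish, and $\End(\rho\times\rho)$ has
dimension $2$. So $b^2=1+\gamma b$ for some $\gamma$. Write $V=U\oplus U''$
with $\dim U=d$, and compare the blocks from $U$ to $U''$ on
$\xi\otimes\eta\in\rho(U)\otimes\rho(U'')$. The operator $b$ gives
$q^{-d^2/2}\eta\otimes\xi$. The common complements of $U$ and $U''$ are the
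graphs of the isomorphisms $h:U\to U''$. By Schur orthogonality, $b^2$ gives
\[
 q^{-d^2}\sum_h\rho(-h)\xi\otimes\rho(h^{-1})\eta
 =q^{-d^2}\,\omega_\rho(-1)\frac{|G_d|}{\dim\rho}\;\eta\otimes\xi .
\]
Thus $\gamma=\omega_\rho(-1)/D(\rho)=\omega_\rho(-1)(q^{d/2}-q^{-d/2})$.
\end{proof}

Consequently $\cH_k(q^{|\rho|})$ acts on $\rho^{\times k}$, with $g_i$ acting
as $\omega_\rho(-1)$ times the $i$-th braiding. Put
$\rho_A=e_A\rho^{\times|A|}$. Fix an ordering of all cuspidals, to be used in
products. For a finitely supported function $\lambda$ from cuspidals to
partitions, put $\pi_\lambda=\prod_\rho\rho_{\lambda(\rho)}$.

\begin{lemma}\label{lem:irr}
\begin{itemize}
\item[(a)] $D(\rho_A)=(-1)^{|A|}s_A^*(1;q^{|\rho|})$.
\item[(b)] The $\pi_\lambda$ list the irreducible representations of all the
groups $G_n$ without repetition. Let $\Pi=\prod_\rho\rho^{\times k_\rho}$. If
$|\lambda(\rho)|=k_\rho$ for all $\rho$, then
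$\bigotimes_\rho\cH_{k_\rho}(q^{|\rho|})$ acts on $\Hom(\pi_\lambda,\Pi)$ with
character $\bigotimes_\rho\zeta^{\lambda(\rho)}$. Otherwise
$\Hom(\pi_\lambda,\Pi)=0$.
\item[(c)] The product \eqref{eq:product} is commutative, and
$s_A\mapsto\ch\rho_A$ is a ring homomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $d=|\rho|$ and $k=|A|$. If $j+1$ is the largest point moved by a
permutation $u\ne1$, then $u$ has a reduced word in which the $j$-th generator
occurs exactly once. The summands of $\rho^{\times k}(V)$ are indexed by flags,
and $g_u$ changes the $j$-th subspace of every flag. So $g_u$ has trace zero.
By (H4), the multiplicity of $\zeta^A$ in $\rho^{\times k}$ is
$[d]^ks_A^*(1;q^d)\dim\rho^{\times k}$. This multiplicity is $\dim\rho_A$, and
$D(\rho^{\times k})=(-1/[d])^k$.

(b) By (a), no $\pi_\lambda$ is zero. So the map
$\bigotimes_\rho\cH_{k_\rho}(q^{|\rho|})\to\End(\Pi)$ kills no block and is
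injective. By (G2) both sides have dimension $\prod k_\rho!$, so it is
bijective. This describes the constituents of $\Pi$ and their multiplicity
spaces. By (G2), different $\Pi$ have no common constituent. By Lemma
\ref{lem:quadratic}, every product of cuspidals is isomorphic to some $\Pi$.

(c) By (b) and (H1), $\rho_A\times\rho_B=(e_A\otimes e_B)\rho^{\times(|A|+|B|)}$
contains $\rho_C$ with the multiplicity of $s_C$ in $s_As_B$. Factors belonging
to different cuspidals commute by Lemma \ref{lem:quadratic}.
\end{proof}

\subsection{Scalar matrices}

For $a\in\F^\times$, let $\delta_n(a)$ be the characteristic function of the
scalar matrix $-a^{-1}\in G_n$. For variables $y=(y_1,\dots,y_k)$ and
$a=(a_1,\dots,a_k)\in(\F^\times)^k$, put
\[
 \Phi(a;y)=\prod_{i=1}^k\Big(\sum_{n\ge0}q^{n^2/2}\,y_i^n\,\delta_n(a_i)\Big),
 \qquad
 y_\rho=\big(\omega_\rho(a_i)\,y_i^{|\rho|}\big)_{1\le i\le k},
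\]
where class functions are multiplied by \eqref{eq:product}.

\begin{lemma}\label{lem:Phi}
We have
\[
 \Phi(a;y)=\sum_\lambda\ch\pi_\lambda\,
 \prod_\rho\big(-\omega_\rho(-1)\big)^{|\lambda(\rho)|}\,
 s^*_{\lambda(\rho)}\big(y_\rho;q^{|\rho|}\big).
\]
\end{lemma}

\begin{proof}
Orthogonality of characters gives
$q^{n^2/2}\delta_n(a)=\sum_\pi\omega_\pi(-a)D(\pi)\ch\pi$, where $\pi$ runs over
the irreducible representations of $G_n$. The central character of
$\pi_\lambda$ is $\prod\omega_\rho^{|\lambda(\rho)|}$. So the case $k=1$
follows from Lemma \ref{lem:irr}(a) and (b). In general the right side equals
\[
 \prod_\rho\sum_A\big(-\omega_\rho(-1)\big)^{|A|}s_A^*(y_\rho;q^{|\rho|})\ch\rho_A .
\]
By Lemma \ref{lem:irr}(c) and the Cauchy identity
$\sum_As_A^*(y;q)s_A=\exp\sum_np_n(y)p_n/(n[n])$, this is the product over $i$
of the same expression in the single variable $y_i$.
\end{proof}

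\section{Proof of Theorem \ref{thm:braid}}\label{sec:braid}

Any one coefficient involves finitely many variables, so we keep finitely many
$x^\alpha_i$ in each family. For exponents $\bn=(n^\alpha_i)$ write
\[
 \log\Omega_\beta=\sum_{\bn\ne0}F_{\bn}(q)\,x^{\bn},\qquad
 \Log\Omega_\beta=\sum_{\bn\ne0}P_{\bn}(q)\,x^{\bn},
\]
so that $P_{\bn}(q)=\sum_{d\mid\bn}\frac{\mu(d)}dF_{\bn/d}(q^d)$. Put
$d_\alpha=\sum_in_i^\alpha$. Then $P_{\bn}=0$ unless \eqref{eq:d0} holds.

\subsection{Symmetry}

\begin{lemma}\label{lem:sym}
$P_{\bn}$ lies in $\Z[q^{\pm1},(q^k-1)^{-1}:k\ge1]$, and
$P_{\bn}(q)=P_{\bn}(q^{-1})$.
\end{lemma}

\begin{proof}
We use (H3). The substitution $q^{1/2}\mapsto-q^{1/2}$ multiplies $c_{\bA}$ by
$(-1)^{w(\vec d)}$ and $s_A^*$ by $(-1)^{|A|}$. By \eqref{eq:parity} it fixes
$\Omega_\beta$. The substitution $q^{1/2}\mapsto-q^{-1/2}$ multiplies $[n]$ by
$(-1)^{n-1}$, so it sends $s_A^*$ to $s^*_{A^t}$. It also sends $c_{\bA}$ to
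$c_{\bA^t}$, and hence it too fixes $\Omega_\beta$. The coefficients of
$\Omega_\beta$ are therefore rational functions of $q$ invariant under
$q\mapsto q^{-1}$, and so are those of $\Log\Omega_\beta$. Finally,
$P_{\bn}\in\cA$ by Lemma \ref{lem:Log}.
\end{proof}

A Laurent polynomial over $\Z$ that is invariant under $q\mapsto q^{-1}$ is an
integral polynomial in $q+q^{-1}=z^2+2$. It remains to prove that
\begin{equation}\label{eq:goal}
 z^2P_{\bn}\in\Z[q^{\pm1}].
\end{equation}
Until Section \ref{sub:all} we assume that
$\beta=\sigma_{i_r}\cdots\sigma_{i_1}$ is a positive word.

\subsection{Chains of flags}

Let $\F$ and $q$ be as in Section \ref{sec:GL}. Let $d_0,\dots,d_L\geq 0$
satisfy \eqref{eq:d0}, and let $V=\F^{d_0}$.

\begin{definition}
A \emph{chain} consists of an element $h_0\in GL(V)$ and flags
$E^0,\dots,E^r$, where $E^j=(0=E^j_0\subset\dots\subset E^j_m=V)$, such that
\begin{itemize}
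\item $\dim E^0_i/E^0_{i-1}=d_{\alpha(i)}$ for all $i$;
\item $E^j_i=E^{j-1}_i$ for $i\neq i_j$, while for $i=i_j$ the spaces $E^j_i$
and $E^{j-1}_i$ have complementary images in $E^j_{i+1}/E^j_{i-1}$;
\item $E^r=h_0E^0$.
\end{itemize}
\end{definition}

The $j$-th step identifies the graded pieces of $E^{j-1}$ with those of $E^j$,
exchanging the positions $i_j$ and $i_j+1$. The map $h_0^{-1}$ identifies the
graded pieces of $E^r$ with those of $E^0$. Thus the graded pieces travel along
the closed braid. For $1\le\alpha\le L$, let $V_\alpha$ be the first graded
piece of $E^0$ that lies on the component $\alpha$. Going once around this
component gives a \emph{monodromy} $h_\alpha\in GL(V_\alpha)$. Put $V_0=V$.

For class functions $\phi_\alpha$ on $G_{d_\alpha}$, define
\[
 T(\phi_0,\dots,\phi_L)=\frac{q^{-w(\vec d)/2}}{|G_{d_0}|}
 \sum_{\text{chains}}\ \prod_{\alpha=0}^L\phi_\alpha(h_\alpha).
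\]
Put $T=0$ when \eqref{eq:d0} fails, and extend $T$ multilinearly.

\begin{lemma}\label{lem:T}
Given $\lambda^0,\dots,\lambda^L$, put
$\bA_\rho=(\lambda^0(\rho),\dots,\lambda^L(\rho))$. Then
\[
 T(\ch\pi_{\lambda^0},\dots,\ch\pi_{\lambda^L})
 =\prod_\rho\omega_\rho(-1)^{\|\bA_\rho\|}\,c_{\bA_\rho}(\beta;q^{|\rho|}).
\]
\end{lemma}

\begin{proof}
Write $\pi_\alpha=\pi_{\lambda^\alpha}$ and $d_\alpha=|\pi_\alpha|$. Both sides
vanish unless \eqref{eq:d0} holds, so assume it does. The braid $\beta$ acts on
$\Sigma=\pi_{\alpha(1)}\times\dots\times\pi_{\alpha(m)}$. We compute its trace
on $\Hom(\pi_0,\Sigma)$ in two ways.

First, this trace is
\[
 \frac1{|G_{d_0}|}\sum_{h_0}\ch\pi_0(h_0)\,\Tr\big(h_0^{-1}\beta\mid\Sigma(V)\big).
\]
The summands of $\Sigma(V)$ are indexed by the flags $E^0$. By the definition
of the braiding, the diagonal block of $h_0^{-1}\beta$ at $E^0$ is
$q^{-w(\vec d)/2}$ times a sum over the chains with this $h_0$ and $E^0$. The
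term of a chain permutes the tensor factors cyclically along each component,
through the identifications above. Its trace is therefore
$\prod_{\alpha\ge1}\ch\pi_\alpha(h_\alpha)$. This gives the left side.

Second, $\Sigma$ is the image of an idempotent in a product of cuspidals, on
which $\beta$ acts by a cable whose strands are labeled by cuspidals. By Lemma
\ref{lem:quadratic}, all crossings of such strands are invertible, and a
crossing between different labels can be switched without changing the
operator. So we may put the strands with each label $\rho$ in a layer of their
own, the layers lying one above another. Now conjugate by the layered braid
that sorts the strands by label. The product of cuspidals becomes some
$\Pi=\prod\rho^{\times k_\rho}$. The cable times the idempotent becomes
\[
 \bigotimes_\rho\ \omega_\rho(-1)^{w(\vec d_\rho)}\,
 \beta_{\vec d_\rho}\,e_{\vec A_\rho}
 \ \in\ \bigotimes_\rho\cH_{k_\rho}(q^{|\rho|}),
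\]
where $\vec A_\rho=(\lambda^1(\rho),\dots,\lambda^L(\rho))$ has sizes
$\vec d_\rho$. By Lemma \ref{lem:irr}(b) and \eqref{eq:parity}, its trace on
$\Hom(\pi_0,\Pi)$ is the right side.
\end{proof}

Choose an element $a^\alpha_i\in\F^\times$ for each variable $x_i^\alpha$.

\begin{definition}
A \emph{marked chain of type} $\bn$ is a chain with $d_\alpha=\sum_in^\alpha_i$,
together with an $h_\alpha$-stable flag in $V_\alpha$ for each
$\alpha=0,\dots,L$. The $i$-th graded piece of this flag must have dimension
$n^\alpha_i$, and $h_\alpha$ must act on it as the scalar $-1/a^\alpha_i$. Let
$\cX_{\bn}$ be the set of marked chains. It is empty if \eqref{eq:d0} fails.
\end{definition}

When \eqref{eq:d0} holds, $\epsilon(\bn)=\frac12\big(\sum(n^\alpha_i)^2-w(\vec d)\big)$
is an integer by \eqref{eq:parity}.

\begin{proposition}\label{prop:product}
Let $x_\rho$ be obtained by replacing each $x^\alpha_i$ by
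$\omega_\rho(a_i^\alpha)(x^\alpha_i)^{|\rho|}$. Then
\begin{equation}\label{eq:euler}
 \sum_{\bn}q^{\epsilon(\bn)}\frac{|\cX_{\bn}|}{|G_{d_0}|}\,x^{\bn}
 =\prod_\rho\Omega_\beta\big(x_\rho;q^{|\rho|}\big).
\end{equation}
\end{proposition}

\begin{proof}
Evaluate $T\big(\Phi(a^0;x^0),\dots,\Phi(a^L;x^L)\big)$. By \eqref{eq:product},
the function $\delta_{n^\alpha_1}(a^\alpha_1)\times\delta_{n^\alpha_2}(a^\alpha_2)
\times\cdots$, evaluated at $h_\alpha$, counts the admissible flags in
$V_\alpha$. So the definition of $T$ gives the left side. Lemmas \ref{lem:Phi}
and \ref{lem:T} give the right side: the signs $\omega_\rho(-1)$ cancel, and
the tuples $\bA_\rho$ are summed independently for each $\rho$.
\end{proof}

\subsection{Generic eigenvalues}

Fix $\bn\ne0$ satisfying \eqref{eq:d0}. Order exponents componentwise, and
write $a^{\bn}=\prod(a_i^\alpha)^{n_i^\alpha}$. Call $a$ \emph{generic} if
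\[
 a^{\bn}=1\qquad\text{and}\qquad a^{\bn'}\ne1\quad\text{for }0<\bn'<\bn .
\]

\begin{lemma}\label{lem:exist}
A generic $a$ exists for infinitely many prime powers $q$.
\end{lemma}

\begin{proof}
Let $K$ be the number of variables and $N$ the greatest common divisor of the
entries of $\bn$. The finitely many $\bn'$ with $0<\bn'<\bn$ have nonzero
images in $\Z^K/\Z\bn\cong\Z/N\times\Z^{K-1}$. Apply a sufficiently general
linear form to the second factor, and reduce it modulo a large prime $\ell$.
The images remain nonzero in the cyclic group $\Z/N\times\Z/\ell$. This group
embeds in $\F^\times$ whenever $q\equiv1\pmod{N\ell}$, which holds for
infinitely many powers of any prime not dividing $N\ell$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $a$ be generic. Then $\cX_{\bn'}$ is empty for $0<\bn'<\bn$, and
\begin{equation}\label{eq:count}
 z^2P_{\bn}(q)=q^{\epsilon(\bn)-1}\,\frac{|\cX_{\bn}|}{|PGL_{d_0}(\F)|}.
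\end{equation}
\end{proposition}

\begin{proof}
For $c\in\F^\times$ put $S_d(c)=\sum_{|\rho|=d}\omega_\rho(c)$. For $k\mid d$,
the characters of $\F_{q^d}^\times$ fixed by $\theta\mapsto\theta^{q^{d/k}}$
are those that factor through the norm to $\F_{q^{d/k}}^\times$. The norm of
$c$ is $c^k$. So their values at $c$ add up to $q^{d/k}-1$ if $c^k=1$, and to
$0$ otherwise. By (G1) and M\"obius inversion,
\[
 S_d(c)=\frac1d\sum_{k\mid d,\ c^k=1}\mu(k)\,(q^{d/k}-1).
\]
Hence $S_d(c)=0$ if $c^d\ne1$, and $S_d(c)=(q-1)\mu(d)/d$ if $c$ has order
exactly $d$.

The coefficient of $x^{\bn'}$ in the logarithm of the right side of
\eqref{eq:euler} is
\[
 \sum_{d\mid\bn'}S_d\big(a^{\bn'/d}\big)\,F_{\bn'/d}(q^d).
\]
For $0<\bn'<\bn$ it vanishes, because $a^{\bn'}\ne1$. For $\bn'=\bn$ each
$a^{\bn/d}$ has order exactly $d$, so the coefficient is $(q-1)P_{\bn}(q)$.
Since the lower coefficients vanish, exponentiation changes none of these
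coefficients. Comparing with the left side of \eqref{eq:euler}, we find
$|\cX_{\bn'}|=0$ for $0<\bn'<\bn$ and
\[
 q^{\epsilon(\bn)}|\cX_{\bn}|/|G_{d_0}|=(q-1)P_{\bn}(q).
\]
Now multiply by $(q-1)/q$ and use $z^2=(q-1)^2/q$.
\end{proof}

\begin{example}
Take $\beta=\sigma_1^3$ and $x^{\bn}=(x^0_1)^2x^1_1$, so that $\epsilon(\bn)=1$.
Here $h_0$ is scalar, and a marked chain is a triple of distinct lines in
$\F^2$; the condition on $h_1$ reduces to $a^{\bn}=1$. There are $|PGL_2(\F)|$
triples, so \eqref{eq:count} gives $z^2P_{\bn}=1$. Directly from the
definition,
\[
 P_{\bn}=-\frac1z\Big(q^{3/2}s^*_{(2)}(1;q)-q^{-3/2}s^*_{(1,1)}(1;q)\Big)
 =-\frac{q^{5/2}-q^{1/2}}{z(1-q)(1-q^2)}=\frac1{z^2}.
\]
\end{example}

\subsection{Integrality}

The group $GL(V)$ acts on $\cX_{\bn}$ by moving the flags and conjugating
$h_0$. Scalars act trivially. Let $p$ be the characteristic of $\F$.

\begin{lemma}\label{lem:stab}
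If $a$ is generic, the stabilizer in $PGL(V)$ of any point of $\cX_{\bn}$ is a
$p$-group.
\end{lemma}

\begin{proof}
It suffices to show that an element $s\in GL(V)$ of order prime to $p$ that
fixes a marked chain is a scalar. Pass to a finite extension of $\F$ over which
$s$ is diagonalizable; $a$ stays generic. Let $V'$ be a nonzero eigenspace of
$s$. The element $s$ preserves all the flags, and it commutes with $h_0$ and
with all the identifications of graded pieces. Taking the eigenspace is exact
on $s$-stable subquotients of $V$. So it yields a marked chain on $V'$, of some
type $\bn'$ with $0<\bn'\le\bn$. Proposition \ref{prop:count}, applied over the
extension, forces $\bn'=\bn$. Hence $V'$ is the whole space.
\end{proof}

The quotient $|\cX_{\bn}|/|PGL(V)|$ is the sum, over the orbits, of the
reciprocals of the orders of the stabilizers. So Proposition \ref{prop:count}
and Lemmas \ref{lem:exist} and \ref{lem:stab} show that
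\[
 z^2P_{\bn}(q)\in\Z[1/q]\qquad\text{for infinitely many prime powers }q.
\]
By Lemma \ref{lem:sym}, the rational function $z^2P_{\bn}$ has the form
$q^{-j}R(q)/C(q)$, where $R\in\Z[q]$ and $C$ is a product of polynomials
$q^k-1$. At each of the above prime powers the integer $C(q)$ is prime to $q$,
so it divides $R(q)$. Divide $R$ by the monic polynomial $C$, with remainder
$R_0\in\Z[q]$. The values $R_0(q)/C(q)$ are integers that tend to $0$, so
$R_0=0$. This proves \eqref{eq:goal} for positive braids.

\subsection{Arbitrary braids}\label{sub:all}

Let $\beta\in\mathcal B_m$ be arbitrary, and let $\Delta^2$ be the full twist.
It is central, and each $\sigma_i^{-1}\Delta^2$ is a positive braid. So
$\beta\Delta^{2k}$ is positive for all large $k$. It has the same permutation
as $\beta$.

The cable of $\Delta^2$ is the full twist on all $d_0$ strands, times the
inverse of the full twist on each of the $m$ bundles. By (H2),
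\[
 c_{\bA}(\beta\Delta^{2k};q)
 =q^{k(\kappa_{A^0}-\sum_{\alpha\ge1}m_\alpha\kappa_{A^\alpha})/2}\;
 c_{\bA}(\beta;q).
\]
Let $u_k$ be the coefficient of $x^{\bn}$ in $z^2\Log\Omega_{\beta\Delta^{2k}}$.
It involves finitely many $c_{\bA}$, and every $\kappa_A$ is even. Therefore
$u_k=\sum_{j\in J}r_j(q)\,q^{jk}$, where the finite set $J\subset\Z$ and the
rational functions $r_j$ do not depend on $k$.

The sequence $(u_k)$ thus satisfies the linear recurrence with characteristic
polynomial $\prod_{j\in J}(X-q^j)$. This polynomial has coefficients in
$\Z[q^{\pm1}]$, and its constant term is a unit. So $u_k$ is a
$\Z[q^{\pm1}]$-linear combination of $u_{k+1},\dots,u_{k+|J|}$. We know that
$u_k\in\Z[q^{\pm1}]$ for all large $k$, and descending induction gives
$u_0\in\Z[q^{\pm1}]$. This is \eqref{eq:goal}, and Theorem \ref{thm:braid} is
proved.\qed

\section{Proof of Theorem \ref{thm:link}}\label{sec:link}

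Present $\cL$ as the closure of a braid $\beta$. By conjugation we can bring
any component $\alpha$ to the last strand, and a Markov stabilization then
changes $w_\alpha$ by either sign and leaves the other writhes alone. So we may
assume that $w_\alpha=\tau_\alpha$ for all $\alpha$.

Let $\ev$ be the specialization $p_n(x^0)\mapsto t^{-n/2}-t^{n/2}$. It can be
applied to $\Omega_\beta$, since by \eqref{eq:d0} the degree in $x^0$ is
determined by the other degrees. It commutes with every $\Psi_d$, and it sends
$s_A^*(x^0;q)$ to $\dim_qV_A$. It sends the generating series of the complete
symmetric functions to $(1-t^{1/2}X)/(1-t^{-1/2}X)$. Hence it maps integral
symmetric functions into $\Z[t^{\pm1/2}]$.

By \eqref{eq:parity} and \eqref{eq:W}, $\ev\Omega_\beta$ is the series
$(Z^\tau)^*$ with each $x^\alpha$ replaced by $t^{\tau_\alpha/2}x^\alpha$. This
rescaling also commutes with $\Psi_d$. So \eqref{eq:PLog} gives
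\[
 \ev\big(z^2\Log\Omega_\beta\big)
 =\sum_{\vec B\ne0}t^{\sum_\alpha\tau_\alpha|B^\alpha|/2}\;
 z^2P^\tau_{\vec B}(q,t)\;s_{\vec B}(x).
\]
By Theorem \ref{thm:braid}, the left side has coefficients in
$\Z[z^2,t^{\pm1/2}]$. The Schur functions are a $\Z$-basis of the integral
symmetric functions, so $z^2P^\tau_{\vec B}\in\Z[z^2,t^{\pm1/2}]$. This proves
Theorem \ref{thm:link}.\qed

\section{Concluding Remarks and Future Research}\label{sec:end}

In \cite{LMV} the integers $N_{\vec B;\,g,Q}$ are expected to come from the
cohomology of moduli spaces. For a positive braid, \eqref{eq:count} expresses
them through point counts of explicit spaces of marked chains. We used only the
number of points. It is natural to ask whether the mixed Hodge polynomials of
these spaces give refined invariants, as conjectured for torus links in
\cite{HMW,DDP}.

Negative crossings enter our proof only through the recurrence of Section
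\ref{sub:all}. We do not know a space whose points are counted by
$z^2P_{\bn}$ for a general braid.

\end{document}
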